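\documentclass{article}
\usepackage[OT2,OT1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Cl{{\rm Cl}}
\def\Disc{{\rm Disc}}
\def\Hom{{\rm Hom}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newtheorem{tthm}{Theorem}
\newtheorem{rrem}[tthm]{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{A short proof of the Shankar--Tsimerman bound on 2, 3, 4, and 5-torsion in class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Shankar and Tsimerman: under standard conjectures on elliptic curves, the $m$-torsion in the class group of a number field of fixed degree and absolute discriminant $D$ has size $O(D^{1/4+\epsilon})$ for $m=2$, $3$, $4$, and $5$. We keep their reduction to the refined BSD formula, but need neither a bound on the rank, nor Merel's theorem, nor a lower bound for heights. A pigeonhole argument shows that all the losses are at most exponential in the rank, and one inequality between two values of the $L$-function absorbs any such loss.

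We also show that the Riemann hypothesis in the theorem can be weakened to the Lindel\"of hypothesis.
\end{abstract}

\section{Introduction}

\subsection*{History and main results}

Let $K$ be a number field of fixed degree $n$, and write $D=|\Disc(K)|$ and $h_m(K)=\#\Cl(K)[m]$. One expects $h_m(K)$ to grow more slowly than any power of $D$, whereas the class number formula gives only $O_{n,\epsilon}(D^{1/2+\epsilon})$. Genus theory aside, the first power savings were those of Pierce \cite{Pierce} and Helfgott--Venkatesh \cite{HV} for $(n,m)=(2,3)$. Ellenberg--Venkatesh \cite{EV} treated $m=3$ in degrees up to $4$, and saved $\frac{1}{2m(n-1)}$ in the exponent for all $(n,m)$ under the generalized Riemann hypothesis (GRH). For $m=2$, an unconditional saving of $\frac1{2n}$ was found in \cite{BSTTTZ}. See \cite{CK,FSW} for more recent work.

Shankar and Tsimerman \cite[Theorem 1]{ST} obtained a conditional saving which is independent of $n$. Our aim is to simplify the proof of their result.

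\begin{tthm}[Shankar--Tsimerman]\label{thmain}
Fix $n\geq 2$ and $m\in\{2,3,4,5\}$. Suppose that elliptic curves over number fields of degree $n$ satisfy the Hasse--Weil conjecture, the refined Birch and Swinnerton-Dyer $($BSD$)$ conjecture, and GRH. Then every number field $K$ of degree $n$ satisfies $h_m(K)=O_{n,\epsilon}(D^{1/4+\epsilon})$ for all $\epsilon>0$.
\end{tthm}

They note in \cite[Remark 3(c)]{ST} that the Lindel\"of hypothesis could replace GRH if the relevant rank were known to be $o(\log D)$. In a supplement, which is not used for Theorem \ref{thmain}, we show that no such additional input is required.

\begin{tthm}\label{thlin}
Theorem \ref{thmain} remains true if GRH is replaced by the Lindel\"of bound $L(E/K,1+it)\ll_{n,E,\epsilon}(D(1+|t|))^\epsilon$ for elliptic curves $E/\Q$, fields $K$ of degree $n$, and real $t$.
\end{tthm}

\begin{rrem}{\rm
As in \cite{ST}, the conjectures are used only for the base changes of one curve $E/\Q$ for each $m$. We do not revisit their separate result on quadratic fields \cite[Theorem 2]{ST}.
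}\end{rrem}

\subsection*{Method of proof}

The idea of applying BSD to a curve $E/\Q$ with $E[m]\cong\Z/m\Z\oplus\mu_m$ is due to Shankar and Tsimerman. Let $r$, $R$, and $w$ denote the rank, the regulator, and the number of torsion points of $E(K)$, and let $L^*$ be the leading Taylor coefficient of $L(E/K,s)$ at $s=1$. In \cite[\S2]{ST}, each of these four quantities has its own estimate. That for $w$ is Merel's theorem, and that for $r$ comes from the explicit formula. The estimate for $R$ combines a lower bound for heights in terms of discriminants, rank bounds over the subfields of $K$, and Minkowski's second theorem. The estimate for $L^*$ combines the Lindel\"of bound, a contour integral, and the rank bound once more. We replace these four estimates by the first two steps below.

\begin{enumerate}
\item Counting points in a unit cube of $E(K)\otimes\R$ shows, unconditionally, that $w^2/R$ is at most exponential in $r$.

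\item Let $F$ be the completed $L$-function, with its center moved to $0$. Under GRH, the ratio $F(x)/x^r$ is nondecreasing for $x>0$. For every $B\geq1$ and small $\epsilon$, this gives
\[
B^rL^*\leq \frac{F(\epsilon)^2}{F(\epsilon^2/B)}\ll D^{2\epsilon}.
\]

\item The descent of \cite[\S3]{ST}, of which only one direction is needed, gives $h_m(K)^2\ll m^r\#\Sh_{E/K}$. By BSD and Step 1, this is $O(B^rL^*D^{1/2})$ for a constant $B$, and Step 2 finishes the proof.
\end{enumerate}

\noindent Step 1 uses Blichfeldt's averaging principle. Autissier, Hindry, and Pazuki \cite[\S3.2]{AHP} bound $w^2/R$ in a similar way by the number of points of height at most $H$; we take $H=r$, where Northcott's crude count suffices. Step 2 uses the analogue of Littlewood's estimate for $\log\zeta$ to the right of the critical line, which we prove with Vitali's theorem, as Zykin \cite{Zykin} does for Dedekind zeta functions. Zykin also bounds the leading central coefficient using the Hadamard product, but appeals to a bound for the order of vanishing. The quotient in Step 2 is what makes this unnecessary. The proof of Theorem \ref{thlin} adapts Backlund's use of Jensen's formula \cite[\S13.5]{TitZ}.

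\section{Two estimates for the terms of the BSD formula}

Fix $n\geq2$ and an elliptic curve $E/\Q$, given by an integral Weierstrass equation of discriminant $\Delta$. From now on $K$ runs over the number fields of degree $n$. Implied constants may depend on $n$, $m$, $E$, and any subscripts, but never on $K$.

Let $N$ be the norm of the conductor of $E/K$, and set
\[
A:=(2\pi)^{-n}N^{1/2}D,\qquad F(z):=A^z\,\Gamma(1+z)^n\,L(E/K,1+z).
\]
The conductor divides $\Delta$, so $1\leq N\leq|\Delta|^n$ and $A\asymp D$. The Euler product and Hasse's bound give
\begin{equation}\label{eqeuler}
\zeta(3/2)^{-2n}\leq|L(E/K,s)|\leq\zeta(3/2)^{2n}\qquad(\Re(s)\geq2).
\end{equation}
In this notation, the three hypotheses read as follows.

\begin{conj}[Hasse--Weil]\label{conjHW}
The function $F$ extends to an entire function of order at most one,\footnote{The growth condition is a standard part of the conjecture; see \cite[\S5.1]{IK}. It is implicit in \cite{ST}, where the convexity bound and \cite[Proposition 5.21]{IK} are used.} which is either even or odd.
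\end{conj}

\begin{conj}[Refined BSD]\label{conjBSD}
The Tate--Shafarevich group $\Sh_{E/K}$ is finite, and $L(E/K,1+z)\sim L^*z^r$ as $z\to0$, where
\[
L^*=D^{-1/2}\cdot\#\Sh_{E/K}\cdot\frac{R}{w^2}\cdot\Omega\cdot\prod_{v\nmid\infty}c_v\Bigl|\frac{\Delta_{v,\min}}{\Delta}\Bigr|_v^{1/12}.
\]
Here $\Omega$ is the product of the archimedean periods of the given equation, and $c_v$ and $\Delta_{v,\min}$ are the Tamagawa number and a minimal discriminant at $v$.
\end{conj}

\begin{conj}[GRH]\label{conjGRH}
All zeros of $F$ lie on the imaginary axis.
\end{conj}

The number $\Omega>0$ is determined by $E$ and the signature of $K$, and every factor in the product over $v$ is at least $1$. Conjecture \ref{conjBSD} therefore implies that $L^*>0$ and
\begin{equation}\label{eqsha}
\#\Sh_{E/K}\ll D^{1/2}L^*\,\frac{w^2}{R}.
\end{equation}
Our first lemma treats the torsion and the regulator together. It is unconditional.

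\begin{lemma}\label{lemcube}
We have $w^2/R\ll e^{2(n+1)r}$.
\end{lemma}

\begin{proof}
Let $h$ be the absolute logarithmic Weil height. The canonical height relative to $K$ is the square of a Euclidean norm on $E(K)\otimes\R\cong\R^r$, for which the lattice $E(K)/E(K)_{\rm tor}$ has covolume $\sqrt R$. It satisfies $\|P\|^2=n\,h(x(P))+O(1)$, uniformly in $K$ \cite[VIII.9.3, VIII.9.6]{Sil}.

A translate of the unit cube contains on average $1/\sqrt R$ lattice points. Hence some translate contains the images of at least $w/\sqrt R$ points of $E(K)$. Subtract one of these points from all of them. As the cube has diameter $\sqrt r$, we obtain
\[
\frac{w}{\sqrt R}\leq\#\{P\in E(K):\|P\|^2\leq r\}.
\]
(This also holds for $r=0$, when $R=1$.) If $P\neq0$ is counted on the right, then the minimal polynomial of $x(P)$ over $\Z$ has degree at most $n$, and its coefficients are bounded by $2^ne^{nh(x(P))}\ll e^r$ \cite[VIII.5.9]{Sil}. There are $O(e^{(n+1)r})$ such polynomials, and each accounts for at most $2n$ points.
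\end{proof}

Our second lemma shows that $L^*$ absorbs any factor exponential in the rank. We use Vitali's theorem \cite[\S5.21]{TitF}: if a locally uniformly bounded sequence of holomorphic functions on a domain converges on a set with a limit point in that domain, then it converges on the whole domain to a holomorphic function.

\begin{lemma}\label{lemL}
Suppose that Conjectures \ref{conjHW}, \ref{conjBSD}, and \ref{conjGRH} hold for the curves $E/K$. Then $B^rL^*\ll_{B,\epsilon}D^{2\epsilon}$ for all $B\geq1$ and $0<\epsilon<1$.
\end{lemma}

\begin{proof}
The function $F(z)/z^r$ is even and takes the value $L^*$ at $0$. Writing its zeros, with multiplicity, as $\pm i\gamma$, we have the Hadamard factorization
\begin{equation}\label{eqhad}
F(z)=L^*z^r\,\Pi(z),\qquad \Pi(z)=\prod_{\gamma>0}\Bigl(1+\frac{z^2}{\gamma^2}\Bigr).
\end{equation}
By Hermite's theorem, the fields $K$ form a sequence along which $D\to\infty$. We claim that
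\begin{equation}\label{eqlim}
F(x)=D^{x+o(1)}\qquad\mbox{for each fixed }x>0.
\end{equation}
Indeed, $F$ has no zeros in the half-plane $\Re(z)>0$, so $F^{1/\log D}$ has a holomorphic branch there which is positive for real $z$. By \eqref{eqeuler}, we have $|F(z)|\asymp D^{\Re(z)}$ uniformly on each compact subset of $\Re(z)\geq1$. Moreover, \eqref{eqhad} gives $|F(z)|\leq|F(z+1)|$ for $\Re(z)>0$, since $z+1$ is further than $z$ from every zero. The functions $F^{1/\log D}$ are thus locally uniformly bounded on $\Re(z)>0$, and they tend to $e^z$ on $[1,\infty)$. By Vitali's theorem they tend to $e^z$ on the whole half-plane, which proves \eqref{eqlim}.

Now put $\eta=\epsilon^2/B$. Since $\eta<\epsilon$, we have $1\leq\Pi(\eta)\leq\Pi(\epsilon)$, and so
\[
B^rL^*\leq B^rL^*\,\frac{\Pi(\epsilon)^2}{\Pi(\eta)}=\frac{F(\epsilon)^2}{F(\eta)}=D^{2\epsilon-\eta+o(1)}.
\]
This is $O_{B,\epsilon}(D^{2\epsilon})$.
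\end{proof}

\section{From torsion in $\Cl(K)$ to $\Sh_{E/K}$}

We now give a direct version of the descent in \cite[\S3]{ST}. No conjecture is used in this section.

\begin{proposition}\label{propdescent}
If $E[m]\cong\Z/m\Z\oplus\mu_m$ as a Galois module, then
\[
h_m(K)^2\ll m^r\,\#\Sh_{E/K}[m].
\]
\end{proposition}

\begin{proof}
Let $G_K$ be the absolute Galois group of $K$. By Kummer theory,
\[
H^1(K,E[m])=\Hom(G_K,\Z/m\Z)\oplus K^\times/K^{\times m}.
\]
In the first summand, let $X$ be the group of everywhere unramified characters. It has order $h_m(K)$ by class field theory. In the second, let $Y$ consist of the classes of those $\alpha$ with $(\alpha)=\mathfrak a^m$ for some fractional ideal $\mathfrak a$. The map $\alpha\mapsto[\mathfrak a]$ takes $Y$ onto $\Cl(K)[m]$.

Let $S$ be the set of the $O(1)$ places of $K$ dividing $m\Delta\infty$, and let $W\subset X\oplus Y$ be the subgroup of classes which restrict to zero at every $v\in S$. At each such place, the elements of $X$ have at most $m$ restrictions, and those of $Y$ have at most $\#(K_v^\times/K_v^{\times m})\leq m^{n+2}$ (see \cite[II.5.8]{Neu} for finite $v$). Thus $W$ has bounded index, and $\#W\gg h_m(K)^2$.

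Next let $v\notin S$, with residue field $\F_v$ of characteristic $p$, and let $\phi\in G_{K_v}$ be a Frobenius element. Each $\alpha$ as above is a unit times an $m$th power in $K_v$, and $p\nmid m$. So a class in $W$ is represented on $G_{K_v}$ by a cocycle $c$ vanishing on inertia. The curve $E$ has good reduction $\widetilde E$ at $v$, and reduction is a Galois-equivariant isomorphism on prime-to-$p$ torsion \cite[III.6.4, VII.3.1]{Sil}. The nonzero isogeny $\phi-1$ is surjective on the torsion group $\widetilde E(\overline{\F}_v)$, and hence on its prime-to-$p$ part. Therefore $c(\phi)=\phi P-P$ for a torsion point $P\in E(\overline{K}_v)$ fixed by inertia. The cocycles $c$ and $\sigma\mapsto\sigma P-P$ agree on inertia and at $\phi$, so they are equal, and $c$ is trivial in $H^1(K_v,E)$.

It follows that $H^1(K,E[m])\to H^1(K,E)$ maps $W$ into $\Sh_{E/K}[m]$. The kernel of this map is $E(K)/mE(K)$, which has order at most $m^{r+2}$.
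\end{proof}

\section{Proofs of Theorems \ref{thmain} and \ref{thlin}}

It remains to supply the curves. Their existence is classical, and can be checked by hand.\footnote{For $m=3$ and $5$ we use the curves of \cite[Lemma 4.1]{ST}. The other two examples printed there need to be replaced: $y^2=x^3+x$ has irrational $2$-torsion, and the $4$-torsion of $y^2+xy=x^3-4x-1$ is ramified at $7$.}

\begin{lemma}\label{lemcurves}
For each $m\in\{2,3,4,5\}$, some elliptic curve $E/\Q$ has $E[m]\cong\Z/m\Z\oplus\mu_m$.
\end{lemma}

\begin{proof}
It is enough to find a basis $P,Q$ of $E[m]$ with $P$ rational and $\langle Q\rangle$ Galois stable, since the Weil pairing with $P$ then identifies $\langle Q\rangle$ with $\mu_m$.

For $m=3$, take $y^2+y=x^3$, whose $3$-division polynomial is $3x(x^3+1)$, with $P=(0,0)$ and $Q=(-1,e^{2\pi i/3})$. The conjugates of $Q$ are $\pm Q$.

For $m=4$, take $y^2=x(x+9)(x+25)$, with $P=(-15,30)$ and $Q=(-5,20i)$. The tangents at these points are $y=-2x$ and $y=i(x+25)$, so $2P=(0,0)$ and $2Q=(-25,0)$. The conjugates of $Q$ are again $\pm Q$. This curve also serves for $m=2$.

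For $m=5$, take $y^2+y=x^3-x^2-10x-20$, with $P=(5,5)$ and with $x(Q)$ a root of $g=5x^2+5x-29$. The duplication map
\[
x\mapsto\frac{x^4+20x^2+158x+21}{4x^3-4x^2-40x-79}
\]
interchanges $5$ and $16$, and interchanges the two roots of $g$. Hence $P$ and $Q$ have order $5$, and the nonzero points of $\langle Q\rangle$ are exactly those with $g(x)=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmain}:}
Take $E$ from Lemma \ref{lemcurves}, put $B=me^{2(n+1)}$, and let $0<\epsilon<1$. Applying in turn Proposition \ref{propdescent}, the bound \eqref{eqsha}, Lemma \ref{lemcube}, and Lemma \ref{lemL}, we find that
\begin{equation}\label{eqchain}
h_m(K)^2\ll m^r\,\#\Sh_{E/K}\ll m^r\frac{w^2}{R}L^*D^{1/2}\ll B^rL^*D^{1/2}\ll_\epsilon D^{1/2+2\epsilon}.
\end{equation}
Since $E$ depends only on $m$, the theorem follows on taking square roots. $\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{thlin}:}
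GRH was used only in the last step of \eqref{eqchain}, so it suffices to show that $B^rL^*\leq D^{o(1)}$. Write $L(s)=L(E/K,s)$. By the Lindel\"of bound, \eqref{eqeuler}, and the Phragm\'en--Lindel\"of principle on the strip $1\leq\Re(s)\leq2$, we have $L(s)\ll_\epsilon|Ds|^\epsilon$ for $\Re(s)\geq1$. The functional equation then gives
\begin{equation}\label{eqlin}
L(s)\ll_\epsilon D^{2\max(0,\,1-\Re(s))+\epsilon}\qquad(|s-2|\leq3/2).
\end{equation}

Fix $0<\theta<1/2$, and apply Jensen's formula on the circle $|s-2|=1+\theta$. On this circle $\Re(s)\geq1-\theta$, and the arc where $\Re(s)<1$ has half-angle $\arctan\sqrt{2\theta+\theta^2}\leq2\sqrt\theta$. This arc is therefore a proportion at most $\sqrt\theta$ of the circle. Keeping only the zero at $s=1$, and using \eqref{eqlin} and $L(2)\gg1$, we obtain
\[
r\log(1+\theta)\leq(2\theta^{3/2}+\epsilon)\log D+O_\epsilon(1).
\]
Letting $D\to\infty$, then $\epsilon\to0$, and then $\theta\to0$ shows that $r=o(\log D)$. Finally, for any fixed $0<\theta<1/2$, Cauchy's inequality on $|s-1|=\theta$ and \eqref{eqlin} give
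\[
B^rL^*\ll_\theta(B/\theta)^rD^{3\theta}=D^{3\theta+o(1)}.
\]
As $\theta$ may be arbitrarily small, the proof is complete. $\Box$

\end{document}
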